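\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
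\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Exceptional collections and surfaces as quiver moduli]
{Exceptional collections of line bundles and surfaces as quiver
moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth projective surface with a full strong
exceptional collection of line bundles, and let $A$ be the
endomorphism algebra of the collection. Qin and Zhang asked whether
$X$ is a moduli space of stable $A$-modules of dimension vector
$(1,\dots,1)$, and they proved it for a class of collections on del
Pezzo surfaces. We prove that the answer is affirmative for every
surface and every such collection, in any characteristic. First we
determine the weights for which the modules attached to the points
of $X$ are all stable. Then we show that such a weight always
exists after finitely many spherical twists along $(-2)$-curves,
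which do not change $A$. It follows that, for a suitable weight,
the tautological rational map from $X$ to the moduli space extends
to an isomorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we show that a smooth projective surface can be
recovered, by geometric invariant theory, from any full strong
exceptional collection of line bundles on it. Our tools are
spherical twists and the Zariski decomposition of divisors.

By the work of Baer \cite{Bae} and Bondal \cite{Bo}, a full strong
exceptional collection $(L_1,\dots,L_n)$ on a smooth projective
variety $X$ identifies the derived category of $X$ with that of the
finite dimensional algebra $A=\End(\bigoplus L_k)$. If the $L_k$
are line bundles, each point of $X$ becomes an $A$-module of
dimension vector $(1,\dots,1)$. King \cite{Ki} constructed, for
every weight $\theta$, a projective moduli space $M_\theta$ of
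$\theta$-semistable modules with this dimension vector, and in
\cite{Ki2} he realized the Hirzebruch surfaces in this way. Bergman
and Proudfoot \cite{BP} proved that $X$ is a connected component of
$M_\theta$ provided that the modules of all its points are
$\theta$-stable. Craw and Smith \cite{CS} and Craw and Winn
\cite{CW} obtained projective toric varieties and Mori dream spaces
as quiver moduli by choosing suitable collections of globally
generated line bundles, not exceptional in general. Karmazyn
\cite{Ka} studied the analogous problem over an affine base.

When the exceptional collection is given in advance, it is not
clear that a suitable weight exists. Qin and Zhang \cite{QZ} asked
whether, for a full strong exceptional collection of line bundles
on a surface $X$, one can choose $\theta$ so that $X\cong M_\theta$,
the isomorphism being given by the tautological rational map. They
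proved this for del Pezzo surfaces of degree at least $3$, under an
additional hypothesis on the class $-K_X-(L_n-L_1)$ (\cite{QZ};
Theorem 1.1), and they pointed out that their method applies to
further rational surfaces, such as weak del Pezzo surfaces. The
method is an induction along the standard augmentations of Hille
and Perling \cite{HP}. However, Elagin, Xu and Zhang \cite{EXZ}
have shown that not every full strong exceptional collection of
line bundles is a standard augmentation.

We answer the question with no restriction on the surface or on the
collection (Theorem \ref{main}): \emph{there is always a weight
$\theta$ such that $M_\theta$ is a fine moduli space and the
tautological rational map $X\dashrightarrow M_\theta$ extends to an
isomorphism.} The module attached to a point is $\theta$-stable
unless the point lies on one of finitely many $(-2)$-curves. Along
these curves the universal family differs from the tautological one
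by spherical twists, and this correction is sometimes unavoidable
(Example \ref{exfour}).

The proof has two parts. We call a collection \emph{narrow} if some
nef class is negative on all the divisors $K_X+L_l-L_k$, and we
show that this happens exactly when some weight makes all the
points stable (Theorem \ref{criterion} and Corollary
\ref{cornarrow}). Then we prove that every collection can be made
narrow by twisting (Theorem \ref{existence}). After contracting
suitable $(-1)$-curves, we find the required nef class by
maximizing the volume over certain convex combinations of the
divisors $L_l-L_k$ and of their twists.

\vspace{3mm}

The paper is arranged as follows. In Section 2 we recall the
construction of the moduli spaces and we establish the numerical
properties of strong collections of line bundles. In Section 3 we
introduce narrow collections and we relate them to stability.
Section 4 deals with two operations on collections, the twist along
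a $(-2)$-curve and the contraction of a $(-1)$-curve. In Section 5
we prove the main theorem. Section 6 contains some comments and
open problems.

\section{Exceptional collections and moduli of representations}

Throughout, $X$ is a smooth connected projective surface over an
algebraically closed field $\Bbbk$, $K$ is its canonical class and
$D^b(X)$ is its bounded derived category of coherent sheaves. We
write line bundles additively. Curves are irreducible and reduced,
and a $(-a)$-curve is a curve $C\cong\PP^1$ with $C^2=-a$.

\begin{definition}
A {\bf tilting collection} on $X$ is a family
$\sigma=(L_1,\dots,L_n)$ of pairwise non-isomorphic line bundles
which generate $D^b(X)$ and satisfy $H^q(L_l-L_k)=0$ for all $q>0$
and all $k,l$.
\end{definition}

If we order the $L_k$ by their degree with respect to an ample
divisor, we get a full strong exceptional collection. So a tilting
collection is a full strong exceptional collection of line bundles
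whose order has been forgotten. Note that $\chi(\cO_X)=1$ and that,
by Serre duality,
\begin{equation}\label{adjoint}
H^0(K+L_l-L_k)=0\quad\mbox{for all } k,l.
\end{equation}

Put $T=\bigoplus L_k$ and $A=\End(T)$. The algebra $A$ is the
quotient of the path algebra of a quiver without oriented cycles,
so it has finite global dimension. The functor $\RHom(T,-)$ is an
equivalence between $D^b(X)$ and the bounded derived category of
finite dimensional right $A$-modules (\cite{Bae}, \cite{Bo}). We
use it to identify the category of these modules with
\[
\cA=\{M\in D^b(X)\mid \Ext^q(T,M)=0\mbox{ for } q\neq0\}.
\]
The {\bf dimension vector} $M\mapsto(\chi(L_k,M))_k$ is an
isomorphism $K_0(X)\cong\ZZ^n$. A module is {\bf thin} if its
dimension vector is $(1,\dots,1)$. For every closed point $x$, the
skyscraper sheaf $\cO_x$ is a thin module.

\begin{definition}
A {\bf weight} is a homomorphism $\theta:K_0(X)\to\ZZ$ such that
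$\theta(\cO_x)=0$. A thin module $M$ is {\bf $\theta$-semistable}
(resp.\ {\bf $\theta$-stable}) if $\theta(U)\geq0$ (resp.\
$\theta(U)>0$) for every submodule $0\neq U\subsetneq M$.
\end{definition}

Every weight has the form $\theta(M)=\sum\theta_k\chi(L_k,M)$ with
$\sum\theta_k=0$. By Riemann--Roch,
\begin{equation}\label{weight}
\theta(M)=H_\theta\cdot c_1(M)-\mu_\theta\rk(M),
\qquad H_\theta=-\sum_k\theta_kL_k,\quad \mu_\theta=-\theta(\cO_X).
\end{equation}
Conversely, for any divisor $H$ and any integer $\mu$, the function
$H\cdot c_1-\mu\rk$ is a weight $\theta$ with $\mu_\theta=\mu$ and
$H_\theta$ numerically equivalent to $H$.

By \cite{Ki}, the $\theta$-semistable thin modules have a
projective coarse moduli scheme $M_\theta$, which is a fine moduli
space if all of them are stable. The vector bundle $T^{*}$ is a
family of thin modules whose fibre at $x$ is $\cO_x$. On the open
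set of points $x$ for which $\cO_x$ is $\theta$-semistable, it
defines the {\bf tautological map} $\varphi_\theta$ to $M_\theta$.
The polarization of $M_\theta$ pulls back to a positive multiple of
$H_\theta$. We will use the following result.

\begin{theorem}[\cite{BP}; Theorem 2.4]\label{bp}
If $\cO_x$ is $\theta$-stable for every $x\in X$, then
$\varphi_\theta$ is an isomorphism of $X$ onto a connected
component of $M_\theta$, and $H_\theta$ is ample.
\end{theorem}

We turn to the numerical properties of $\sigma$.

\begin{notation}\label{notation}
Set $\nu_k=-K\cdot L_k$ and $w=\max\nu_k-\min\nu_k$. Let $I$
(resp.\ $J$) be the set of indices $k$ for which $\nu_k$ is minimal
(resp.\ maximal). We call the elements of $I$ {\bf sources} and
those of $J$ {\bf sinks}. For $i\in I$ and $j\in J$ we write
$D_{ij}=L_j-L_i$.
\end{notation}

Parts (a) and (c) of the next lemma are a form of the relations
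satisfied by the toric systems of \cite{HP}.

\begin{lemma}\label{numerics}
(a) For $k\neq l$ we have $h^0(L_l-L_k)=\max\{\nu_l-\nu_k,0\}$. In
particular, $i$ is a source if and only if $\Hom(L_k,L_i)=0$ for
all $k\neq i$, and $j$ is a sink if and only if $\Hom(L_j,L_k)=0$
for all $k\neq j$.

(b) We have $w\geq2$. In particular, $I\cap J=\emptyset$ and every
$D_{ij}$ is effective.

(c) For $i,i'\in I$ and $j,j'\in J$ we have
\[
K\cdot D_{ij}=-w,\qquad
D_{ij}\cdot D_{i'j'}=w-\delta_{ii'}-\delta_{jj'}.
\]
\end{lemma}

\begin{proof}
Let $k\neq l$. Since there is no higher cohomology, Riemann--Roch
gives
\begin{align*}
h^0(L_l-L_k)-h^0(L_k-L_l)&=\nu_l-\nu_k,\\
h^0(L_l-L_k)+h^0(L_k-L_l)&=(L_l-L_k)^2+2.
\end{align*}
As $L_k\not\cong L_l$, one of the two numbers $h^0$ is zero. This
proves (a), and it shows that
$(L_l-L_k)^2=|\nu_l-\nu_k|-2+2\delta_{kl}$ for all $k,l$. Now (c)
follows from the identity
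\[
2D_{ij}\cdot D_{i'j'}
=(L_j-L_{i'})^2+(L_{j'}-L_i)^2-(L_j-L_{j'})^2-(L_i-L_{i'})^2 .
\]
If $w\leq1$, then by (a) the quiver of $A$ has no path of length
two, so $A$ is hereditary. This is impossible because
$\Ext^2(\cO_x,\cO_x)\neq0$.
\end{proof}

\begin{definition}
The {\bf width} of a curve $C$ with respect to $\sigma$ is the
integer $\max_k(L_k\cdot C)-\min_k(L_k\cdot C)$.
\end{definition}

\begin{lemma}\label{curves}
Let $k\neq l$, let $Z\in|L_l-L_k|$ and let $C$ be a curve.

(a) If $C$ is a component of $Z$, then $C\cong\PP^1$.

(b) If $Z\cdot C<0$, then $Z\cdot C=-1$ and $C$ has width one.
\end{lemma}

\begin{proof}
In both cases $Z-C$ is effective. Hence, by (\ref{adjoint}), for
every $m$ we have
\begin{align*}
h^2(L_m-L_k-C)&=h^0(K+C+L_k-L_m)\leq h^0(K+L_l-L_m)=0,\\
h^2(L_l-L_m-C)&=h^0(K+C+L_m-L_l)\leq h^0(K+L_m-L_k)=0.
\end{align*}
Since $H^1(L_m-L_k)=H^1(L_l-L_m)=0$, the restrictions of $L_m-L_k$
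and $L_l-L_m$ to $C$ have no $H^1$. For $m=k$ we get
$H^1(\cO_C)=0$, so $C\cong\PP^1$. For arbitrary $m$ we then get
\[
L_k\cdot C-1\leq L_m\cdot C\leq L_l\cdot C+1,
\]
and these inequalities imply (b).
\end{proof}

\section{Narrow collections: definition and properties}

In this section we determine the weights for which all the points
of $X$ are stable. We keep the notation of Section 2.

\begin{definition}\label{defnarrow}
A tilting collection $\sigma$ is {\bf narrow} if there is a nef
$\RR$-divisor $H$ such that
\begin{equation}\label{narrow}
H\cdot(K+L_l-L_k)<0\quad\mbox{for all } k,l.
\end{equation}
\end{definition}

\begin{remark}\label{remnarrow}
(1) The inequalities are strict, so $H$ can be taken to be an ample
divisor.

(2) It suffices to check that $H\cdot(K+D_{ij})<0$ for all $i\in I$
and $j\in J$. Indeed, given $k$ and $l$, Lemma \ref{numerics}(a)
provides a source $i$ and a sink $j$ such that $L_k-L_i$ and
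$L_j-L_l$ have non-zero sections.
\end{remark}

\begin{example}
The collection $(\cO,\cO(1),\cO(2))$ on $\PP^2$ is narrow. On the
Hirzebruch surface with fibre $F$ and section $C$, $C^2=-a\leq0$,
the tilting collections $(0,F,C+sF,C+(s+1)F)$, $s\geq a$, are
narrow: take $H=F$.
\end{example}

We will compare $\theta$-stability with slopes by looking at
cohomology sheaves, as is usual for stability conditions on
surfaces (see \cite{Br2}).

\begin{lemma}\label{sheaves}
Let $M\in\cA$. Then $\cH^q(M)=0$ for $q\notin\{-2,-1,0\}$. The
sheaf $\cH^0(M)$ is a quotient of a direct sum of line bundles
$L_k$, and $\cH^{-2}(M)$ is a subsheaf of a direct sum of line
bundles $L_k+K$.
\end{lemma}

\begin{proof}
The indecomposable projective objects of $\cA$ are the $L_k$. If
$M$ is not projective, choose an exact sequence
$0\to M'\to P\to M\to0$ in $\cA$ with $P$ projective. By induction
on the projective dimension, $\cH^q(M')=0$ for $q>0$. Hence
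$\cH^q(M)=0$ for $q>0$ and $P\to\cH^0(M)$ is surjective. By Serre
duality, the indecomposable injective objects of $\cA$ are the
$(L_k+K)[2]$. The dual argument shows that $\cH^q(M)=0$ for $q<-2$,
and that an embedding of $M$ in an injective object induces an
injection on $\cH^{-2}$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\sigma$ be a tilting collection on $X$ and let $\theta$ be a
weight. The following conditions are equivalent:

(i) $\cO_x$ is $\theta$-stable for every $x\in X$.

(ii) $H_\theta$ is ample and
$H_\theta\cdot(L_l+K)<\mu_\theta<H_\theta\cdot L_k$ for all $k,l$.

\noindent If they hold, every $\theta$-semistable thin module is
$\theta$-stable and $\varphi_\theta:X\to M_\theta$ is an
isomorphism.
\end{theorem}

\begin{proof}
By (\ref{weight}), the inequalities in (ii) say that
$\theta(L_l+K)<0<\theta(L_k)$.

Assume (i). By Theorem \ref{bp}, $H_\theta$ is ample. If $i$ is a
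source and $j$ is a sink, the modules $L_i$ and $(L_j+K)[2]$ are
one-dimensional by Lemma \ref{numerics}(a). There are non-zero
morphisms $L_i\to\cO_x$ and $\cO_x\to(L_j+K)[2]$, so the first
module is a proper submodule of $\cO_x$ and the second one is a
proper quotient. Therefore $\theta(L_j+K)<0<\theta(L_i)$. The
remaining inequalities follow as in Remark \ref{remnarrow}(2).

Assume (ii), and let $0\to U\to\cO_x\to V\to0$ be an exact sequence
in $\cA$ with $U,V\neq0$. By Lemma \ref{sheaves} and the long exact
sequence of cohomology sheaves, the only possibly non-zero
cohomology sheaves of $U$ are
\[
\cF=\cH^{-1}(U)\cong\cH^{-2}(V)\quad\mbox{and}\quad\cG=\cH^0(U).
\]
So $\theta(U)=\theta(\cG)-\theta(\cF)$. By Lemma \ref{sheaves},
$\cF$ has a filtration whose factors are subsheaves of line bundles
$L_l+K$. Since $H_\theta$ is ample, $\theta(\cF)<0$ unless $\cF=0$.
Likewise, $\cG$ has a filtration whose factors are quotients of
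line bundles $L_k$. Such a factor is either $L_k$, on which
$\theta$ is positive, or a torsion sheaf, on which $\theta$ is
non-negative and vanishes only if the support is finite. Hence
$\theta(U)\geq0$, and equality would force $U$ to be a sheaf of
finite length. In that case the dimension vector of $U$ would be a
multiple of $(1,\dots,1)$, which is impossible. This proves (i).

For the last assertion we follow an argument of \cite{BKR}. Suppose
that $M$ is a $\theta$-semistable thin module which is not
isomorphic to any $\cO_x$. Since $\cO_x$ is stable, a non-zero
morphism $\cO_x\to M$ would be injective and a non-zero morphism
$M\to\cO_x$ would be surjective. Both modules are thin, so no such
morphism exists. Thus $\Ext^q(M,\cO_x)=0$ for $q\leq0$, and
\[
\Ext^q(M,\cO_x)\cong\Ext^{2-q}(\cO_x,M)^*=0\quad\mbox{for } q\geq2.
\]
As $\chi(M,\cO_x)=\chi(\cO_x,\cO_x)=0$, we also have
$\Ext^1(M,\cO_x)=0$. This holds for all $x$, so $M=0$, a
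contradiction. Hence every semistable thin module is one of the
stable modules $\cO_x$, and we conclude by Theorem \ref{bp}.
\end{proof}

\begin{corollary}\label{cornarrow}
A tilting collection is narrow if and only if there is a weight
$\theta$ such that $\cO_x$ is $\theta$-stable for every $x\in X$.
\end{corollary}

\begin{proof}
Condition (ii) implies (\ref{narrow}) for $H=H_\theta$. Conversely,
let $H$ be an ample divisor satisfying (\ref{narrow}). After
replacing $H$ by $2H$, there is an integer $\mu$ with
$H\cdot(L_l+K)<\mu<H\cdot L_k$ for all $k,l$. The weight
$H\cdot c_1-\mu\rk$ satisfies (ii).
\end{proof}

\section{Twists and contractions of tilting collections}

We now describe two ways of modifying a tilting collection. Both of
them, as well as narrowness and width, are compatible with
tensoring the whole collection by a line bundle. The first one
relies on the known action of spherical twists on line bundles (see
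\cite{BrP} and \cite{Ho}). Twists play a similar role in the
variation of moduli spaces of $G$-constellations \cite{CI}.

\begin{definition}
Let $C$ be a $(-2)$-curve of width one with respect to $\sigma$.
Write $L_k\cdot C=c+\varepsilon_k$, where $c=\min_k(L_k\cdot C)$
and $\varepsilon_k\in\{0,1\}$. The {\bf twist} of $\sigma$ along
$C$ is
\[
\sigma^C=(L_1+\varepsilon_1C,\dots,L_n+\varepsilon_nC).
\]
\end{definition}

\begin{lemma}\label{twist}
There is an autoequivalence $\Psi$ of $D^b(X)$ such that
$\Psi(L_k)\cong L_k+\varepsilon_kC$ for all $k$ and
$\Psi(\cO_x)\cong\cO_x$ for all $x\notin C$. In particular,
$\sigma^C$ is a tilting collection with the same algebra as
$\sigma$.
\end{lemma}

\begin{proof}
The sheaf $S=\cO_C(c-1)$ is spherical. By \cite{ST} (see also
\cite{Hu}; Proposition 8.6), there is an autoequivalence $\Psi$
which sends each object $M$ to the cone of the evaluation map
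$\RHom(S,M)\otimes S\to M$. It fixes $\cO_x$ for $x\notin C$. By
Serre duality,
\[
\Ext^q(S,L_k)\cong H^{2-q}(\PP^1,\cO(-1-\varepsilon_k))^*.
\]
If $\varepsilon_k=0$, these groups vanish and $\Psi(L_k)\cong L_k$.
If $\varepsilon_k=1$, the only non-zero one is
$\Ext^1(S,L_k)\cong\Bbbk$. Then $\Psi(L_k)$ is the non-split
extension of $S$ by $L_k$, which is the line bundle $L_k+C$.
\end{proof}

Since $K\cdot C=0$, a twist does not change the numbers $\nu_k$,
and so it does not change $I$, $J$ or $w$. It replaces each
difference $D=L_l-L_k$ by its reflection
\begin{equation}\label{reflection}
D+(D\cdot C)\,C.
\end{equation}

\begin{definition}
A $(-2)$-curve $C$ is {\bf admissible} for $\sigma$ if
$D_{ij}\cdot C<0$ for some $i\in I$ and $j\in J$. By Lemma
\ref{curves}(b), it has width one. A {\bf descendant} of $\sigma$
is a collection obtained from $\sigma$ by a finite, possibly empty,
sequence of twists, each one along a curve which is admissible for
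the collection being twisted.
\end{definition}

\begin{lemma}\label{finite}
Up to tensoring by a line bundle, a tilting collection has finitely
many descendants.
\end{lemma}

\begin{proof}
Let $\tau=(L_k+Z_k)_k$ be a descendant of $\sigma$, where $Z_k$ is
the sum of the curves added to $L_k$ by the successive twists. For
$\nu_k<\nu_l$, let $F_{kl}$ be the fixed part of $|L_l-L_k|$ and
let $F^\tau_{kl}$ be the fixed part of the corresponding linear
system of $\tau$. A twist along $C$ changes $L_l-L_k$ by $0$ or
$\pm C$ and preserves its number of sections, so it changes the
fixed part by the same divisor. Therefore
\[
F^\tau_{kl}=F_{kl}+Z_l-Z_k.
\]

Let $\Gamma$ be any curve and let $x\in\Gamma$. Consider the graph
on $\{1,\dots,n\}$ which joins $k$ and $l$, for $\nu_k<\nu_l$, when
some morphism $L_k+Z_k\to L_l+Z_l$ does not vanish at $x$. This
graph is connected, because the thin module defined by $\cO_x$ and
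$\tau$ is indecomposable. Along an edge we have
$\mult_\Gamma F^\tau_{kl}=0$, that is,
$\mult_\Gamma(Z_l-Z_k)=-\mult_\Gamma F_{kl}$. Let $F$ be the sum of
all the $F_{kl}$. Following a path without repeated edges, we get
\[
|\mult_\Gamma(Z_l-Z_k)|\leq\mult_\Gamma F
\quad\mbox{for all } k,l\mbox{ and }\Gamma.
\]
Since $F$ does not depend on $\tau$, there are finitely many
possibilities for the divisors $Z_l-Z_k$.
\end{proof}

The second operation reverses the augmentation of \cite{HP}. What
we need to know is that admissible twists can be lifted through it.

\begin{proposition}\label{contract}
Let $E$ be a $(-1)$-curve of width one with respect to $\sigma$ and
let $\pi:X\to X'$ be its contraction. After tensoring $\sigma$ by a
line bundle, write $L_k=\pi^*L'_k+e_kE$ with $e_k\in\{0,1\}$. Then:

(a) The distinct line bundles among the $L'_k$ form a tilting
collection $\pi_*\sigma$ on $X'$.

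(b) If $\pi_*\sigma$ has a narrow descendant, so does $\sigma$.
\end{proposition}

\begin{proof}
(a) Let $p=\pi(E)$. We have $R\pi_*\cO_X=R\pi_*\cO_X(E)=\cO_{X'}$
and $R\pi_*\cO_X(-E)=\cI_p$. Hence
\[
H^q(X,L_l-L_k)=
\begin{cases}
H^q(X',\cI_p\otimes(L'_l-L'_k)) & \mbox{if } e_k=1,\ e_l=0,\\
H^q(X',L'_l-L'_k) & \mbox{otherwise.}
\end{cases}
\]
From the sequence $0\to\cI_p\to\cO_{X'}\to\cO_p\to0$ we deduce that
$L'_l-L'_k$ has no higher cohomology in either case, and also that
\begin{equation}\label{atp}
\mbox{if } e_k=1 \mbox{ and } e_l=0,\mbox{ some section of }
L'_l-L'_k \mbox{ does not vanish at } p.
\end{equation}
The bundles $L'_k=R\pi_*L_k$ generate $D^b(X')$ because $R\pi_*$ is
essentially surjective.

(b) Let $L'$ be a source and $L''$ a sink of $\pi_*\sigma$. We make
two observations.

First, choose $i$ with $L'_i=L'$ and $e_i$ as small as possible. If
$\Hom(L_k,L_i)\neq0$, then $\Hom(L'_k,L')\neq0$, so $L'_k=L'$. Thus
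$L_i-L_k=(e_i-e_k)E$ has a non-zero section and $e_i\leq e_k$,
which gives $k=i$. So $i$ is a source of $\sigma$. In the same way,
there is a sink $j$ of $\sigma$ with $L'_j=L''$.

Second, there is an index $k$ with $e_k=1$ and $L'_k=L'$. If
$e_i=1$, take $k=i$. If $e_i=0$, take any $k$ with $e_k=1$, which
exists because $E$ has width one. Then $\Hom(L'_k,L')\neq0$ by
(\ref{atp}), so $L'_k=L'$. In the same way, there is an index $l$
with $e_l=0$ and $L'_l=L''$. By (\ref{atp}), $p$ is not a base
point of $|L''-L'|$.

Now let $C'$ be an admissible curve for $\pi_*\sigma$, say
$(L''-L')\cdot C'<0$. By the second observation $p\notin C'$, so
$C=\pi^{-1}(C')$ is a $(-2)$-curve disjoint from $E$. By the first
observation, $C$ is admissible for $\sigma$. The curve $E$ still
has width one with respect to $\sigma^C$, and
$\pi_*(\sigma^C)=(\pi_*\sigma)^{C'}$. By induction on the number of
twists, every descendant of $\pi_*\sigma$ has the form $\pi_*\tau$
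for a descendant $\tau$ of $\sigma$. Finally, if a nef class $H'$
satisfies (\ref{narrow}) for $\pi_*\tau$, then $\pi^*H'$ satisfies
(\ref{narrow}) for $\tau$, by the projection formula.
\end{proof}

The remaining $(-1)$-curves are controlled by the following lemma.

\begin{lemma}\label{minusone}
Assume that $\sigma$ is not narrow, and let $E$ be a $(-1)$-curve
whose width is not one. Then $D_{ij}\cdot E\geq1$ for all $i\in I$
and $j\in J$.
\end{lemma}

\begin{proof}
By Lemma \ref{curves}(b), every effective difference $L_l-L_k$ has
non-negative degree on $E$. Suppose that $D_{ij}\cdot E=0$ for some
source $i$ and some sink $j$. We may assume that $L_i$ is trivial.
Put $d_k=L_k\cdot E$, so that $d_i=d_j=0$. If $k\notin I$, then
$L_k-L_i$ is effective and $d_k\geq0$. If $k\notin J$, then
$L_j-L_k$ is effective and $d_k\leq0$. So $d_k\leq0$ on $I$,
$d_k\geq0$ on $J$, and $d_k=0$ elsewhere. It follows that
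\[
[\cO_E(-1)]=\sum_{k\in I}(-d_k)[L_k]-\sum_{l\in J}d_l\,[L_l+K]
\quad\mbox{in } K_0(X).
\]
Indeed, both sides have dimension vector $(-d_m)_m$, since
$\chi(L_m,L_k)=\delta_{mk}$ for $k\in I$ and
$\chi(L_m,L_l+K)=\chi(L_l,L_m)=\delta_{ml}$ for $l\in J$.

Comparing ranks, we get $\sum_{I}(-d_k)=\sum_Jd_l$. Call this
number $r$. Comparing first Chern classes, we see that $-E$ is a
sum of $r$ classes of the form $K+D_{kl}$. Intersecting with $K$,
we obtain $1=r(K^2-w)$. Hence $r=1$, $K^2=w+1$, and
$-K=E+D_{kl}$ for some $k\in I$ and $l\in J$. In particular $-K$ is
effective.

Let $B=K+D_{i'j'}$, where $i'\in I$ and $j'\in J$ are arbitrary. By
Lemma \ref{numerics}(c), $K\cdot B=1$ and $B^2=-1$, so
$\chi(-B)=1$. Since $-K$ is effective, (\ref{adjoint}) gives
\[
h^2(-B)=h^0(K+B)\leq h^0(B)=0.
\]
Therefore $-B$ is effective and non-zero, and every ample divisor
is negative on $B$. By Remark \ref{remnarrow}(2), $\sigma$ is
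narrow, a contradiction.
\end{proof}

\section{Surfaces as moduli spaces of representations}

Recall that an effective $\RR$-divisor $Z$ on $X$ has a {\bf
Zariski decomposition} $Z=P+N$. Here $P$ is the largest nef
$\RR$-divisor with $0\leq P\leq Z$, the components of $N$ have a
negative definite intersection matrix, and $P\cdot C=0$ for each of
them. See \cite{Za} and \cite{Bau}; the proof in \cite{Bau} is
linear algebra on intersection numbers, and it is valid for real
coefficients and in any characteristic. The number $P^2$ is the
volume of $Z$. The estimate in Step 4 below is an elementary case
of the formula for the derivative of the volume \cite{BFJ}.

\begin{theorem}\label{existence}
Every tilting collection on a smooth projective surface has a
narrow descendant.
\end{theorem}

\begin{proof}
We use induction on the Picard number of $X$. If some descendant of
$\sigma$ has a $(-1)$-curve of width one, the result follows from
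Proposition \ref{contract} and the induction hypothesis. So we
assume that no descendant has such a curve and, for a
contradiction, that no descendant is narrow.

All descendants have the same $I$, $J$ and $w$. For a descendant
$\tau$, we denote by $D^\tau_{ij}$ the classes of Notation
\ref{notation} and we fix divisors $Z^\tau_{ij}\in|D^\tau_{ij}|$.
We identify descendants which differ by a line bundle, so there are
finitely many of them by Lemma \ref{finite}. Let $\Delta$ be the
simplex of vectors $t=(t_{ij})\in\RR_{\geq0}^{I\times J}$ with
$\sum t_{ij}=1$, and put
\[
D(\tau,t)=\sum_{i,j}t_{ij}Z^\tau_{ij}.
\]
We say that the pair $(\tau,t)$ is \emph{dominant} if
$D(\tau,t)\cdot C\geq0$ for every $(-2)$-curve $C$.

\vspace{2mm}

\noindent{\bf Step 1.} \emph{If $(\tau,t)$ is dominant and
$D=D(\tau,t)=P+N$ is the Zariski decomposition, then}
\begin{equation}\label{key}
P\cdot(K+D)<0.
\end{equation}

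By Lemma \ref{numerics}(c),
\[
D\cdot(K+D)=-\sum_{i,j,i',j'}t_{ij}t_{i'j'}
(\delta_{ii'}+\delta_{jj'})<0.
\]
So it is enough to see that $(K+D)\cdot C\geq0$ for every component
$C$ of $N$. Such a curve is a component of some $Z^\tau_{ij}$. By
Lemma \ref{curves}(a) it is a $(-a)$-curve for some $a\geq1$, and
$K\cdot C=a-2$. If $a=1$, then $D\cdot C\geq1$ by Lemma
\ref{minusone}. If $a=2$, then $D\cdot C\geq0$ because the pair is
dominant. If $a\geq3$, then $D\cdot C\geq-1$ by Lemma
\ref{curves}(b). In all three cases $(K+D)\cdot C\geq0$.

\vspace{2mm}

\noindent{\bf Step 2.} \emph{There is a dominant pair for which the
volume of $D(\tau,t)$ is maximal, and this volume is positive.}

Fix $t\in\Delta$ and an ample divisor $H$, and choose a descendant
$\tau$ which minimizes $H\cdot D(\tau,t)$. A $(-2)$-curve $C$ with
$D(\tau,t)\cdot C<0$ would be admissible for $\tau$, and by
(\ref{reflection}) the twist along $C$ would decrease
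$H\cdot D(\tau,t)$. So $(\tau,t)$ is dominant. Thus every
$t\in\Delta$ belongs to a dominant pair.

If $I=\{i\}$ and $J=\{j\}$, then $D(\tau,t)=Z^\tau_{ij}$, and
(\ref{key}) shows that $\tau$ is narrow, against our assumption. So
$|I|+|J|\geq3$. Let $t$ be the barycentre of $\Delta$ and let
$(\tau,t)$ be dominant. By Lemma \ref{numerics}, the Zariski
decomposition $D=P+N$ of $D(\tau,t)$ satisfies
\[
P^2=D^2-N^2\geq D^2=w-\frac1{|I|}-\frac1{|J|}>0.
\]

Finally, consider the triples $(\tau,t,P')$ in which $(\tau,t)$ is
dominant and $P'$ is a nef $\RR$-divisor with
$0\leq P'\leq D(\tau,t)$. They form a finite union of compact sets,
so $(P')^2$ attains a maximum on them. If $P$ is the nef part of
$D(\tau,t)$, then $P'\leq P$ and so $(P')^2\leq P'\cdot P\leq P^2$.
Hence this maximum is the maximum of the volume.

\vspace{2mm}

From now on, $(\tau,t)$ is a dominant pair of maximal volume, and
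$D=D(\tau,t)=P+N$ is its Zariski decomposition. We fix $i\in I$ and
$j\in J$. For $0\leq s\leq1$ we put $t_s=(1-s)t+sv$, where $v$ is
the vertex of $\Delta$ with index $(i,j)$.

\vspace{2mm}

\noindent{\bf Step 3.} \emph{There is a descendant $\rho$ of $\tau$
such that $D(\rho,t)$ is numerically equivalent to $D$,
$P\cdot D^\rho_{ij}=P\cdot D^\tau_{ij}$, and $(\rho,t_s)$ is
dominant for all small $s\geq0$.}

Start with $\rho=\tau$. Suppose that there is a $(-2)$-curve $C$
with $D\cdot C=0$ and $D^\rho_{ij}\cdot C<0$. It is admissible for
$\rho$, and we replace $\rho$ by $\rho^C$. By (\ref{reflection})
and Lemma \ref{curves}(b), this does not change the class of
$D(\rho,t)$, and it replaces $D^\rho_{ij}$ by $D^\rho_{ij}-C$.
Moreover $P\cdot C=0$. This is clear if $C$ is a component of $N$,
and otherwise $0\leq P\cdot C=-N\cdot C\leq0$. So
$P\cdot D^\rho_{ij}$ does not change either.

The positive integer $H\cdot D^\rho_{ij}$ decreases at each
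replacement, so the process stops. When it does, each of the
finitely many $(-2)$-curves $C$ with $D^\rho_{ij}\cdot C<0$
satisfies $D\cdot C>0$. Since $D(\rho,t_s)$ is numerically
equivalent to $(1-s)D+sD^\rho_{ij}$, the pair $(\rho,t_s)$ is
dominant for small $s$.

\vspace{2mm}

\noindent{\bf Step 4.} \emph{We have
$P\cdot D^\tau_{ij}\leq P\cdot D$.}

Let $s>0$ be small and let $P_s$ be the nef part of $D(\rho,t_s)$.
By Step 1, $P_s$ is not numerically trivial. Put
\[
Q_s=P+s(D^\rho_{ij}-D),
\]
so that $D(\rho,t_s)$ is numerically equivalent to $Q_s+N$. Since
$P^2>0$ and $s$ is small, we have $Q_s^2>0$ and $Q_s\cdot P>0$. The
Hodge index theorem gives
\[
P_s\cdot Q_s>0\quad\mbox{and}\quad
(P_s\cdot Q_s)^2\geq P_s^2\,Q_s^2 .
\]
On the other hand, $P_s^2=P_s\cdot(Q_s+N)\geq P_s\cdot Q_s$. It
follows that $P_s^2>0$ and $P_s^2\geq Q_s^2$. By the maximality of
$P^2$,
\[
P^2\geq P_s^2\geq Q_s^2
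=P^2+2s\,P\cdot(D^\rho_{ij}-D)+s^2(D^\rho_{ij}-D)^2 .
\]
Letting $s$ tend to $0$, we get
$P\cdot D^\tau_{ij}=P\cdot D^\rho_{ij}\leq P\cdot D$.

\vspace{2mm}

The source $i$ and the sink $j$ were arbitrary. By Steps 1 and 4,
the nef divisor $P$ satisfies
\[
P\cdot(K+D^\tau_{ij})\leq P\cdot(K+D)<0
\quad\mbox{for all } i\in I,\ j\in J.
\]
By Remark \ref{remnarrow}(2), $\tau$ is narrow. This contradiction
finishes the proof.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface over an algebraically closed
field, let $(L_1,\dots,L_n)$ be a full strong exceptional
collection of line bundles on $X$ and let
$A=\End(\bigoplus L_k)$. There are a weight $\theta$ and a finite,
possibly empty, union $Y\subset X$ of $(-2)$-curves such that:

(a) Every $\theta$-semistable $A$-module of dimension vector
$(1,\dots,1)$ is $\theta$-stable, so $M_\theta$ is a fine moduli
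space.

(b) The module $\Hom(\bigoplus L_k,\cO_x)$ is $\theta$-stable for
all $x\notin Y$, and the tautological map
$X\setminus Y\to M_\theta$ extends to an isomorphism of schemes
\[
X\cong M_\theta .
\]

(c) Under this isomorphism, a universal family is
$\bigoplus(L_k+Z_k)^*$, where the $Z_k$ are effective divisors
supported on $Y$ and $(L_1+Z_1,\dots,L_n+Z_n)$ is again a full
strong exceptional collection.
\end{theorem}

\begin{proof}
By Theorem \ref{existence}, the collection has a narrow descendant
$\tau=(L_k+Z_k)_k$. Let $Y$ be the union of the curves along which
we have twisted, and put $T=\bigoplus L_k$ and
$T'=\bigoplus(L_k+Z_k)$. By Lemma \ref{twist}, there is an
autoequivalence $\Psi$ with $\Psi(L_k)\cong L_k+Z_k$ for all $k$
and $\Psi(\cO_x)\cong\cO_x$ for all $x\notin Y$. So $\tau$ is a
full strong exceptional collection, and $\Psi$ induces an
isomorphism $A\cong\End(T')$ which respects the idempotents of the
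summands. It also induces isomorphisms of $A$-modules
\[
\Hom(T,\cO_x)\cong\Hom(T',\cO_x)\quad\mbox{for } x\notin Y.
\]
By Corollary \ref{cornarrow} and Theorem \ref{criterion}, applied
to $\tau$, there is a weight $\theta$ for which (a) holds, all the
modules $\Hom(T',\cO_x)$ are stable, and the family $(T')^*$
defines an isomorphism $X\to M_\theta$. On $X\setminus Y$ this
isomorphism agrees with the tautological map of the original
collection. This proves (b) and (c).
\end{proof}

\begin{corollary}
Assume that $X$ has no $(-2)$-curves. For every full strong
exceptional collection of line bundles on $X$ there is a weight
$\theta$ such that all the modules $\cO_x$ are $\theta$-stable and
$\varphi_\theta:X\to M_\theta$ is an isomorphism.
\end{corollary}

\begin{proof}
In this case $Y$ is empty.
\end{proof}

\begin{corollary}\label{bridgeland}
Let $\cA\subset D^b(X)$ be the heart defined by a full strong
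exceptional collection of line bundles. There is a composition
$\Psi$ of spherical twists along $(-2)$-curves such that
$\Psi(\cA)$ is the heart of a Bridgeland stability condition for
which all the skyscraper sheaves are stable of the same phase.
\end{corollary}

\begin{proof}
Take $\tau$, $\Psi$ and $\theta$ as in the proof of Theorem
\ref{main}. The heart $\Psi(\cA)$ is the one defined by $\tau$, and
it has finite length. Hence
$M\mapsto\theta(M)+\sqrt{-1}\,\dim\Hom(T',M)$ is the central charge
of a stability condition with this heart \cite{Br}. Each $\cO_x$
has phase $1/2$, and its proper non-zero subobjects have smaller
phase because $\theta$ is positive on them.
\end{proof}

The following example shows that $Y$ cannot always be taken to be
empty in Theorem \ref{main}.

\begin{example}\label{exfour}
Let $X$ be the blow-up of $\PP^1\times\PP^1$ at the points $(0,0)$,
$(0,\infty)$, $(\infty,0)$ and $(\infty,\infty)$. Let
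$E_1,\dots,E_4$ be the exceptional curves and let $F_1$, $F_2$ be
the classes of the fibres of the two projections. By Orlov's
blow-up formula \cite{Or} and the computation of direct images in
the proof of Proposition \ref{contract},
\[
(0,\ E_1,\ E_2,\ E_3,\ E_4,\ F_1,\ F_2,\ F_1+F_2)
\]
is a tilting collection. The surface contains four disjoint
$(-2)$-curves $C_1,\dots,C_4$, of classes
\[
F_1-E_1-E_2,\quad F_1-E_3-E_4,\quad F_2-E_1-E_3,\quad F_2-E_2-E_4.
\]
Every member of the collection has degree $0$ or $1$ on each of
them. Twisting along the four curves, we obtain a tilting
collection $(L_1,\dots,L_8)$ with $L_1=0$ and
$L_8=F_1+F_2+\sum C_a$. Since $K=-2F_1-2F_2+\sum E_a$, we get
\[
2(K+L_8-L_1)=C_1+C_2+C_3+C_4 .
\]
No nef class is negative on this divisor, so the collection is not
narrow. By Corollary \ref{cornarrow}, no weight makes all the
modules $\cO_x$ stable.
\end{example}

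\section{Final comments}

We have not used that $X$ is rational, nor any classification of
exceptional collections. In fact, Theorem \ref{existence} gives an
ample divisor $H$ with $H\cdot K<0$. Together with $H^1(\cO_X)=0$
and Castelnuovo's criterion, this recovers the theorem of Brown and
Shipman that a surface with a full strong exceptional collection of
line bundles is rational (\cite{BS}; Theorem 4.4).

Theorem \ref{criterion}, applied to the narrow descendants of a
collection, describes open cones of weights for which
$M_\theta\cong X$. It gives no information on the other weights,
and the work of Qin and Zhang \cite{QZ} shows that blow-ups can be
realized as morphisms between quiver moduli. This leads to the
following problem.

\begin{problem}
To describe $M_\theta$ for all generic weights $\theta$, and to
decide which birational contractions of $X$ are obtained by
crossing walls.
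\end{problem}

Every smooth projective rational surface has a full exceptional
collection of line bundles, but not always a strong one \cite{HP}.
If the collection is not strong, the algebra $A$ has to be replaced
by a differential graded algebra and Lemma \ref{curves} is no
longer available. Still, suitable shifts of the line bundles
generate hearts of finite length.

\begin{problem}
To extend Corollary \ref{bridgeland} to full exceptional
collections of line bundles which are not strong.
\end{problem}

\end{document}
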